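\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bD{\mathbf{D}}
\newcommand\be{\mathbf{e}}
\newcommand\mean{\mathbf{m}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\rO{\mathrm{O}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\Pic{\mathrm{Pic}}
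\newcommand\Cl{\mathrm{Cl}}
\newcommand\scF{\mathscr{F}}
\newcommand\scM{\mathscr{M}}
\newcommand\oX{\overline{X}}
\newcommand\oY{\overline{Y}}
\newcommand\oH{\overline{H}}
\newcommand\ol{\overline{\lambda}}
\newcommand\tX{\widetilde{X}}

\title[Modular curves and Picard groups]{Modular curves and the Picard group of Baily--Borel compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Li, M\"uller and Ye proved that the Baily--Borel compactification of the moduli space of quasi-polarized K3 surfaces has Picard group $\ZZ$, as a case of a theorem on orthogonal Shimura varieties. We give a short proof of their theorem that uses no theta series, Borcherds products or $L$-functions. Certain modular curves can be moved into the boundary, and their Hecke translates fill the variety evenly. It follows that a line bundle of degree zero on one boundary curve has degree zero on the whole variety and on every special divisor, and the Hodge index theorem finishes the proof. The argument gives Picard rank one for every lattice of signature $(2,n)$ with $n\geq 6$, at every congruence level.
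\end{abstract}

\maketitle

\section{Introduction}

\subsection{The moduli space of quasi-polarized K3 surfaces}
Picard groups of moduli spaces have been studied since Mumford's paper \cite{Mum65}. For curves of genus $g\geq3$, the Picard rank of $\scM_g$ is one, and it increases with each boundary divisor added in the Deligne--Mumford compactification \cite{Har83,AC87}.

K3 surfaces behave in the opposite way. Let $\scF_g$, for $g\geq 2$, denote the coarse moduli space of quasi-polarized K3 surfaces of genus $g$. Its rational Picard group is spanned by Noether--Lefschetz divisors \cite{BLMM17}, and its rank is unbounded as $g$ grows. Huang, Li, M\"uller and Ye discovered that almost none of these classes extend to the Baily--Borel compactification $\overline{\scF}_g$.

\begin{theorem}[{\cite[Thm. 1.1]{HLMY}}]\label{thm:K3}
The group $\Pic(\overline{\scF}_g)$ is infinite cyclic, generated by a multiple of the extended Hodge class $\ol$.
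\end{theorem}

The purpose of this paper is to give a short proof of this theorem and of its generalization in \cite{HLMY}.

\subsection{Orthogonal Shimura varieties}
Let $M$ be an even lattice of signature $(2,n)$, with type IV domain $\bD$. Let $\rO^+(M)$ be the group of isometries of $M$ preserving $\bD$, and $\widetilde{\rO}(M)\leq \rO^+(M)$ the subgroup acting trivially on $M^\vee/M$. For a congruence subgroup $\Gamma\leq\rO^+(M)$, write $\overline{\Sh}_\Gamma(M)$ for the Baily--Borel compactification of $\Sh_\Gamma(M)=\Gamma\backslash\bD$. Let $r_p(M)$ be the largest rank of a sublattice of $M$ with determinant prime to $p$.

\begin{theorem}\label{thm:main}
Let $M$ be an even lattice of signature $(2,n)$ with $n\geq6$.
\begin{enumerate}
\item For every congruence subgroup $\Gamma\leq\rO^+(M)$,
\[\Pic_\QQ(\overline{\Sh}_\Gamma(M))=\QQ\,\ol.\]
\item Suppose that $M$ splits two hyperbolic planes, that $r_2(M)\geq6$ and $r_3(M)\geq5$, and that $\Gamma=\widetilde{\rO}(M)$. Then $\Pic(\overline{\Sh}_\Gamma(M))\cong\ZZ$, generated by an integer multiple of $\ol$.
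\end{enumerate}
\end{theorem}

By the Torelli theorem, Theorem \ref{thm:K3} is part (2) for $M=\langle2-2g\rangle\oplus E_8(-1)^{\oplus2}\oplus U^{\oplus2}$.

\begin{remark}[Earlier results]
Theorem \ref{thm:main} contains the main theorem \cite[Thm. 1.2]{HLMY}. That theorem assumes that $n>8$ and that $M$ is \emph{of K3 type}: it splits two hyperbolic planes over $\ZZ$ and three over each $\ZZ_p$. The local condition gives $r_p(M)\geq6$ for all $p$, so both parts above apply. The subgroup $\Pic^{\rm Heegner}$ considered in \cite{HLMY} contains the multiples of $\ol$ by definition, so by (1) it is the whole Picard group.

Li and Ye \cite{LY26} proved (1) for $n\geq10$. They reduce to overlattices of K3 type and then invoke \cite{HLMY}. We use no result of either paper. For $6\leq n\leq9$, part (1) appears to be new in this generality.
\end{remark}

\subsection{The proof strategy}
The proof in \cite{HLMY} identifies Heegner divisor classes with functionals on vector-valued modular forms. By the local theory of Bruinier and Freitag \cite{BF01}, a class that extends to the boundary annihilates certain theta series. The main work is to show that these series span all cusp forms. This uses the Siegel--Weil formula in genus two, a pullback formula for Eisenstein series, vector-valued Hecke operators at all primes, and the non-vanishing of $L$-values.

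We work with intersection numbers instead. Put $\oX=\overline{\Sh}_\Gamma(M)$. For a line bundle $L$ on $\oX$, define the \emph{slope} of a subvariety $Z$ of dimension $d\geq1$ by
\begin{equation}\label{eq:slope}
\mu_L(Z)=\frac{L\cdot\ol^{\,d-1}\cdot Z}{\ol^{\,d}\cdot Z}.
\end{equation}
There are three steps.

\begin{enumerate}
\item (Degeneration) Two isotropic planes in general position give a map from a product of two complete modular curves to $\oX$. The fibres of one projection include two boundary curves as well as modular curves in the interior. Hence all such curves have one common slope.

\item (Averaging) Averaging over the Hecke translates of one of these modular curves shows that $\oX$ has that slope too. For $n\geq6$ every special divisor contains a boundary curve, so it has the same slope for the same reason.

\item (Hodge index) Subtract a multiple of $\ol$ to make the common slope zero. By \cite{BLMM17}, $L$ is a combination of special divisors and $\ol$. So $L^2\cdot\ol^{\,n-2}=L\cdot\ol^{\,n-1}=0$, and $L$ is numerically trivial.
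\end{enumerate}

Two inputs are shared with \cite{HLMY}: the theorem of Bergeron, Li, Millson and Moeglin on the open variety $\Sh_\Gamma(M)$, and the abelianization of $\widetilde{\rO}(M)$ from \cite{GHS09}. Neither is needed for the statement about $\Pic_\QQ^{\rm Heegner}$. The remaining inputs are classical.

Several of the ideas have precedents. The Hodge index theorem is combined with \cite{BLMM17} in the reduction of Li and Ye \cite{LY26}. Lemma \ref{lem:average} is a weak form of the equidistribution of Hecke points \cite{BS91,COU01,EO06}, which we prove by the least-norm argument of Alaoglu and Birkhoff \cite{AB40}. Equidistribution of totally geodesic subvarieties was applied to intersection numbers by M\"oller and Toledo \cite{MT15} and by Koziarz and Maubon \cite{KM}. The use of \cite{GHS09} to exclude torsion comes from \cite{DFV} and \cite{HLMY}. What we add is step (1) and its combination with step (2), which together replace the theory of modular forms.

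\subsection{Organization of the paper}
Section \ref{sec:prelim} states the facts we quote about orthogonal Shimura varieties. Sections \ref{sec:curves}, \ref{sec:hecke} and \ref{sec:picard} carry out the three steps in order. Torsion is treated at the end of Section \ref{sec:picard}.

\subsection*{Notations and conventions}
\begin{itemize}
\item Varieties are irreducible and defined over $\CC$. We write $\Pic_\QQ=\Pic\otimes\QQ$ additively, and $\Cl_\QQ$ for the rational Weil divisor class group.
\item $V=M\otimes\QQ$, with bilinear form $\langle\,,\rangle$. An \emph{isotropic plane} is a two-dimensional totally isotropic subspace, of $V$ unless stated otherwise.
\item $G$ is the identity component of $\SO(V_\RR)$, and $G_\QQ=G\cap\SO(V)$. The Cayley transform shows that $G_\QQ$ is dense in $G$.
\item A \emph{congruence subgroup} of $\rO^+(M)$ is one containing the kernel of the action on $M/NM$ for some $N$. For $N\geq3$ this kernel is neat. Neat subgroups of $\rO^+(M)$ lie in $G_\QQ$.
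\end{itemize}

\section{Orthogonal Shimura varieties and their compactifications}\label{sec:prelim}

Assume $n\geq3$. The domain $\bD$ is one of the two components of
\[\{[z]\in\PP(V_\CC)\mid\langle z,z\rangle=0,\ \langle z,\bar z\rangle>0\},\]
which are exchanged by complex conjugation. Let $\Gamma\leq\rO^+(M)$ be a congruence subgroup and put $X=\Gamma\backslash\bD$. The tautological bundle on $\bD$ defines the Hodge class $\lambda\in\Pic_\QQ(X)$.

\subsection{The Baily--Borel compactification}
By \cite{BB66}, $\oX$ is a normal projective variety, $\oX\setminus X$ has dimension at most one, and $\lambda$ extends to an ample class $\ol\in\Pic_\QQ(\oX)$. In particular,
\begin{equation}\label{eq:class}
\Pic_\QQ(\oX)\subseteq\Cl_\QQ(\oX)=\Cl_\QQ(X).
\end{equation}
An isotropic plane $J$ determines a boundary component of $\bD$, namely a half-plane in $\PP(J_\CC)$. The closure of its image in $\oX$ is the \emph{boundary curve} $B_J$.

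The compactification is functorial \cite{Sat68,KK72}, in the following sense. Let $W\subseteq V$ be a nondegenerate subspace of signature $(2,m)$ with $m\geq2$, and put $\bD_W=\bD\cap\PP(W_\CC)$. Let $\Gamma'\leq\rO(W)$ be an arithmetic group which lies in $\Gamma$ when extended by the identity on $W^\perp$. Then $X'=\Gamma'\backslash\bD_W\to X$ extends to a morphism
\begin{equation}\label{eq:functorial}
\iota:\overline{X'}\longrightarrow\oX
\end{equation}
of Baily--Borel compactifications. For each isotropic plane $J\subset W$, it maps the boundary curve of $\overline{X'}$ attached to $J$ onto $B_J$. If $m\geq3$, then $\iota^*\ol$ is the Hodge class of $\overline{X'}$, by \eqref{eq:class} for $X'$. This class is ample, so $\iota$ is finite.

\subsection{Degrees as integrals}
Suppose $\Gamma$ is neat, and let $\pi:\tX\to\oX$ be a smooth projective toroidal compactification with normal crossing boundary. The metric $\langle z,\bar z\rangle$ on the tautological bundle has as Chern form a $G$-invariant K\"ahler form $\Omega$ on $\bD$. Mumford proved that this metric is good on $\pi^*\ol$. Consequently the powers of $\Omega$ are integrable and represent the powers of $c_1(\pi^*\ol)$ as currents \cite[Thms. 1.4 and 3.1, Prop. 3.4]{Mum77}. Goodness persists under pullback to a smooth complete curve whose image meets $X$.

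Now let $A$ be a very ample line bundle on $\oX$, and $\omega$ the Fubini--Study form of the associated embedding. Then $\pi^*\omega$ is a smooth form on $\tX$ representing $c_1(\pi^*A)$. So if $Z$ is $\oX$ or a curve meeting $X$, and $d=\dim Z$, then
\begin{equation}\label{eq:mumford}
A\cdot\ol^{\,d-1}\cdot Z=\int_{Z\cap X}\omega\wedge\Omega^{d-1},
\qquad
\ol^{\,d}\cdot Z=\int_{Z\cap X}\Omega^d.
\end{equation}

\subsection{Special divisors}
For $v\in V$ with $\langle v,v\rangle<0$, the image of $\bD_{v^\perp}$ in $X$ is an irreducible divisor $H_v$, called a \emph{special divisor}. Heegner divisors are finite sums of these.

\begin{theorem}[{\cite[Thm. 1.5 and Cor. 3.8]{BLMM17}}]\label{thm:BLMM}
If $n\geq5$ and $\Gamma$ is a neat congruence subgroup, then $\Pic_\QQ(X)$ is spanned by $\lambda$ and the classes of the divisors $H_v$.
\end{theorem}

We allow every $H_v$ separately. So the finer comparison of special and Heegner divisors, studied in \cite{LY26}, plays no role here.

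\section{Modular curves and boundary curves}\label{sec:curves}

In this section and the next, $n\geq3$ and $V$ contains an isotropic plane.

\subsection{Products of modular curves}\label{subsec:product}
Call two isotropic planes $J,J'$ \emph{opposite} if the pairing between them is nondegenerate. Every isotropic plane has an opposite. Given opposite planes, choose bases $e_1,e_2$ of $J$ and $f_1,f_2$ of $J'$ with $\langle e_i,f_j\rangle=\delta_{ij}$, and write $\be=(e_1,e_2,f_1,f_2)$. For $\tau,\sigma$ in the upper half-plane $\HH$, put
\begin{equation}\label{eq:z}
z_\be(\tau,\sigma)=\sigma(\tau e_1+e_2)+(\tau f_2-f_1).
\end{equation}
Then $\langle z_\be,z_\be\rangle=0$ and $\langle z_\be,\bar z_\be\rangle=4\operatorname{Im}\tau\operatorname{Im}\sigma$. After changing the signs of $e_2$ and $f_2$ if necessary, the points $[z_\be(\tau,\sigma)]$ lie in $\bD$ rather than in its conjugate. We then call $\be$ a \emph{frame}. If $g\in G_\QQ$, then $g\be$ is again a frame, and $z_{g\be}=gz_\be$.

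Identify $W=J\oplus J'$ with the space of rational $2\times2$ matrices by
\[ae_1+bf_2+ce_2-df_1\longmapsto\begin{pmatrix}a&b\\c&d\end{pmatrix}.\]
Then $\langle w,w\rangle=-2\det w$, and $z_\be(\tau,\sigma)=(\tau,1)^{\top}(\sigma,1)$. Let $(h_1,h_2)\in\SL_2\times\SL_2$ act on $W$ by $w\mapsto h_1wh_2^\top$, and trivially on $W^\perp$. This gives a homomorphism
\begin{equation}\label{eq:SL2}
\SL_2\times\SL_2\longrightarrow\SO(V)
\end{equation}
defined over $\QQ$, for which $[z_\be]:\HH\times\HH\to\bD_W$ is an equivariant isomorphism.

Choose $N$ such that \eqref{eq:SL2} maps $\Gamma(N)\times\Gamma(N)$ into $\Gamma$, where $\Gamma(N)\leq\SL_2(\ZZ)$ is the principal congruence subgroup. Let $\oY$ be the smooth completion of $Y=\Gamma(N)\backslash\HH$. The Baily--Borel compactification of $Y\times Y$ is $\oY\times\oY$, so \eqref{eq:functorial} is a morphism
\[\iota_\be:\oY\times\oY\longrightarrow\oX.\]
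By \eqref{eq:z}, the boundary components attached to $J$ and $J'$ are $\sigma=\infty$ and $\sigma=0$. Hence
\begin{equation}\label{eq:fibres}
\iota_\be(\oY\times\{\infty\})=B_J,\qquad\iota_\be(\oY\times\{0\})=B_{J'}.
\end{equation}

\begin{definition}
The \emph{modular curve of the frame $\be$} is $C_\be=\iota_\be(\oY\times\{i\})$.
\end{definition}

\subsection{The boundary slope}

\begin{proposition}\label{prop:boundary}
For each $L\in\Pic_\QQ(\oX)$ there is a number $\beta(L)\in\QQ$ such that
\[\mu_L(B_J)=\mu_L(C_\be)=\beta(L)\]
for all isotropic planes $J$ and all frames $\be$.
\end{proposition}

\begin{proof}
Let $\be$ be a frame for the opposite planes $J,J'$. The degrees of $\iota_\be^*L$ and $\iota_\be^*\ol$ on $\oY\times\{y\}$ do not depend on $y\in\oY$. By the projection formula, their ratio is the slope of the image curve. So \eqref{eq:fibres} gives
\[\mu_L(B_J)=\mu_L(C_\be)=\mu_L(B_{J'}).\]

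It remains to see that any two isotropic planes $J_1,J_2$ have a common opposite. Since $\dim V\geq5$, Witt's theorem shows that $\SO(V_\CC)$ is transitive on the isotropic planes of $V_\CC$. So for $k=1,2$, the condition that $gJ_1$ be opposite to $J_k$ defines a nonempty Zariski open subset of $\SO(V_\CC)$. This group is irreducible and $G_\QQ$ is Zariski dense in it. Hence some $g\in G_\QQ$ satisfies both conditions.
\end{proof}

The function $\beta$ is linear, and $\beta(\ol)=1$.

\section{Hecke translates of a modular curve}\label{sec:hecke}

In this section $\Gamma$ is neat. Fix a frame $\be$, and let $S\cong\SL_2(\RR)$ be the subgroup of $G$ given by the first factor in \eqref{eq:SL2}.

\subsection{An averaging lemma}
For a function $u$ on $G$ and $g\in G_\QQ$, put $u^g(x)=u(gx)$. Suppose $u$ is left invariant under a subgroup $\Gamma'\leq\Gamma$ of finite index. Let $\mean_G(u)$ and $\mean_S(u)$ denote its integrals over $\Gamma'\backslash G$ and $(\Gamma'\cap S)\backslash S$ for the invariant probability measures, when these integrals exist. They do not depend on $\Gamma'$. Since $G_\QQ$ commensurates $\Gamma$, the function $u^g$ is of the same kind, and $\mean_G(u^g)=\mean_G(u)$.

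\begin{lemma}\label{lem:average}
Every continuous function $f\geq0$ on $\Gamma\backslash G$ satisfies
\[\mean_G(f)\leq\sup_{g\in G_\QQ}\mean_S(f^g).\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $f$ has compact support.

Give the functions $u$ as above the norm $\|u\|=\mean_G(|u|^2)^{1/2}$. The maps $u\mapsto u^g$ are isometries. The orthogonal projection onto $L^2(\Gamma\backslash G)$ is the average
\[Pu=\frac1{[\Gamma:\Gamma']}\sum_{\gamma\in\Gamma'\backslash\Gamma}u^\gamma.\]
Let $\cC$ be the set of finite convex combinations of the functions $f^g$, $g\in G_\QQ$, that are left $\Gamma$-invariant. It is convex, contains $f$, and is stable under the Hecke operators $u\mapsto P(u^g)$. The same then holds for its closure in $L^2(\Gamma\backslash G)$.

Let $u_0$ be the unique element of least norm in this closure. For $g\in G_\QQ$ we have
\[\|P(u_0^g)\|\leq\|u_0^g\|=\|u_0\|,\]
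so $P(u_0^g)=u_0$. The inequality is therefore an equality, which forces $u_0^g=P(u_0^g)=u_0$. Since $G_\QQ$ is dense in $G$, the function $u_0$ is constant. Its value is $\mean_G(f)$, because every element of $\cC$ has this mean.

Choose $u_j\in\cC$ converging to $u_0$ in $L^2$. These functions are bounded by $\sup f$. They are also equicontinuous, because
\[|u_j(xy)-u_j(x)|\leq\sup_{x'\in G}|f(x'y)-f(x')|\]
and the right side tends to $0$ as $y\to1$. So $u_j\to\mean_G(f)$ at every point, and $\mean_S(u_j)\to\mean_G(f)$ by bounded convergence. Each $\mean_S(u_j)$ is a convex combination of numbers $\mean_S(f^g)$, and the lemma follows.
\end{proof}

\subsection{The slope of the whole variety}

\begin{theorem}\label{thm:slope}
For every $L\in\Pic_\QQ(\oX)$ we have $\mu_L(\oX)=\beta(L)$.
\end{theorem}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:ineq}
\mu_A(\oX)\leq\beta(A)\qquad\text{for every very ample }A.
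\end{equation}
Indeed, $k\ol+L$ and $k\ol-L$ are ample for large $k$. Applying \eqref{eq:ineq} to very ample multiples of them gives $k\pm\mu_L(\oX)\leq k\pm\beta(L)$, and hence equality.

Let $\omega$ be the Fubini--Study form of $A$, pulled back to $\bD$. Regard $\omega$ and $\Omega$ as Hermitian forms on the tangent spaces. Put $o=[z_\be(i,i)]$, and let $\xi\in T_o\bD$ be a nonzero vector tangent to the curve $\tau\mapsto[z_\be(\tau,i)]$. Define a continuous function $f\geq0$ on $\Gamma\backslash G$ by
\[f(x)=\frac{\omega(x_*\xi,x_*\xi)}{\Omega(x_*\xi,x_*\xi)}.\]
We compute both sides of Lemma \ref{lem:average}.

Let $g\in G_\QQ$ and put $\psi(\tau)=[z_{g\be}(\tau,i)]$. For $h\in S$, the vector $(gh)_*\xi$ is tangent to $\psi$ at $\tau=hi$. So $f(gh)$ is the value of $\psi^*\omega/\psi^*\Omega$ at $hi$. The area form $\psi^*\Omega$ on $\HH$ is $\SL_2(\RR)$-invariant. With $Y$ chosen for the frame $g\be$, we get from \eqref{eq:mumford} and Proposition \ref{prop:boundary}
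\[\mean_S(f^g)=\frac{\int_Y\psi^*\omega}{\int_Y\psi^*\Omega}=\mu_A(C_{g\be})=\beta(A).\]

The stabilizer $K\cong\SO(2)\times\SO(n)$ of $o$ acts irreducibly on $T_o\bD\cong\CC^n$, since $n\geq3$. By Schur's lemma, the $K$-average of the Hermitian form $(x^*\omega)_o$ is a multiple of $\Omega_o$. Comparing traces determines the multiple:
\[\int_Kf(xk)\,dk=\frac1n(\operatorname{tr}_\Omega\omega)(xo)=\frac{\omega\wedge\Omega^{n-1}}{\Omega^n}(xo).\]
Integrating over $X=\Gamma\backslash G/K$ and using \eqref{eq:mumford} gives
\[\mean_G(f)=\frac{\int_X\omega\wedge\Omega^{n-1}}{\int_X\Omega^n}=\mu_A(\oX).\]
So \eqref{eq:ineq} is Lemma \ref{lem:average} for this $f$.
\end{proof}

\section{Picard group of Baily--Borel compactifications}\label{sec:picard}

From now on $n\geq6$. Meyer's theorem says that an indefinite rational quadratic form in at least five variables is isotropic \cite[Ch. IV, \S3.2]{Ser73}. Apply it, split off a hyperbolic plane, and apply it again. This shows that every rational quadratic space of signature $(2,m)$ with $m\geq5$ contains an isotropic plane. In particular $V$ does, and so does $v^\perp$ for every negative vector $v$.

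\subsection{The slope of a special divisor}
Let $\oH_v$ be the closure of $H_v$ in $\oX$.

\begin{corollary}\label{cor:divisor}
Let $\Gamma$ be neat. Then $\mu_L(\oH_v)=\beta(L)$ for every $L\in\Pic_\QQ(\oX)$ and every special divisor $H_v$.
\end{corollary}

\begin{proof}
Put $W=v^\perp$ and choose an isotropic plane $J\subset W$. The stabilizer $\Gamma'$ of $v$ in $\Gamma$ is a neat congruence subgroup of $\rO^+(M\cap W)$. The morphism $\iota:\overline{X'}\to\oX$ of \eqref{eq:functorial} is finite and respects the Hodge classes. Its image is $\oH_v$, and it maps the boundary curve $B'_J\subset\overline{X'}$ onto $B_J$. The projection formula and Theorem \ref{thm:slope} for $\overline{X'}$ give
\[\mu_L(\oH_v)=\mu_{\iota^*L}(\overline{X'})=\mu_{\iota^*L}(B'_J)=\mu_L(B_J)=\beta(L).\qedhere\]
\end{proof}

\subsection{The rational Picard group}
We recall the equality case of the Hodge index theorem in the form we need (cf.~\cite[\S9.6]{Kle05}).

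\begin{lemma}\label{lem:hodge}
Let $\Gamma$ be neat. If $L\in\Pic_\QQ(\oX)$ satisfies $L\cdot\ol^{\,n-1}=L^2\cdot\ol^{\,n-2}=0$, then $L=0$.
\end{lemma}

\begin{proof}
Let $C\subset\oX$ be a curve. By Bertini's theorem, $n-2$ general divisors containing $C$, taken in large multiples of $\ol$, cut out an irreducible surface through $C$. On a resolution of this surface we have $\ol^{\,2}>0$ and $L\cdot\ol=L^2=0$. So $L$ is numerically trivial there, by the Hodge index theorem for surfaces. Hence $L\cdot C=0$.

Thus $\pi^*L$ is numerically trivial on the smooth variety $\tX$, so its rational Chern class vanishes. The group $\Gamma$ is a lattice in a simple Lie group of real rank two, so it has finite abelianization \cite{Kaz67}. As $\Gamma=\pi_1(X)$ surjects onto $\pi_1(\tX)$, we get $H^1(\tX,\cO)=0$. Therefore $\pi^*L=0$ in $\Pic_\QQ(\tX)$. Restricting to $X$ and using \eqref{eq:class} gives $L=0$.
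\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
Passing to a smaller congruence subgroup gives a finite cover of the normal variety $\oX$. Pullback along it preserves $\ol$, and the norm map shows that it is injective on $\Pic_\QQ$. So we may assume that $\Gamma$ is neat.

Let $L\in\Pic_\QQ(\oX)$. Replacing $L$ by $L-\beta(L)\ol$, we may assume $\beta(L)=0$, and we must show $L=0$. By Theorem \ref{thm:slope} and Corollary \ref{cor:divisor},
\[L\cdot\ol^{\,n-1}=0,\qquad L\cdot\ol^{\,n-2}\cdot\oH_v=0\quad\text{for all }v.\]
By Theorem \ref{thm:BLMM} and \eqref{eq:class}, there is a finite expression
\begin{equation}\label{eq:span}
L=c\,\ol+\sum_ja_j\oH_{v_j}\qquad\text{in }\Cl_\QQ(\oX).
\end{equation}
Intersecting it with $L\cdot\ol^{\,n-2}$ gives $L^2\cdot\ol^{\,n-2}=0$. Now $L=0$ by Lemma \ref{lem:hodge}.
\end{proof}

\begin{remark}
Theorem \ref{thm:BLMM} is used only to obtain \eqref{eq:span}. If $L|_X$ is a combination of Heegner divisors and $\lambda$, then \eqref{eq:span} holds by assumption.
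\end{remark}

\subsection{Torsion freeness}
The last input is a theorem of Gritsenko, Hulek and Sankaran \cite[Thm. 1.7 and Cor. 1.8]{GHS09}. It says that if $M$ contains two hyperbolic planes, $r_2(M)\geq6$ and $r_3(M)\geq5$, then the only characters of $\widetilde{\rO}(M)$ are $1$ and $\det$.

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
Choose a frame $\be$ that is a basis of a summand $U^{\oplus2}$ of $M$.

Let $L$ be a line bundle on $\oX$ such that $L^{\otimes k}$ has a nowhere vanishing section $t$, for some $k\geq1$. Since $\bD$ is simply connected, the pullback of $L$ to $\bD$ has a holomorphic section $s$ with $s^k=t$. The group $\Gamma=\widetilde{\rO}(M)$ acts on $s$ through a character $\chi$. An element fixing a point of $\bD$ acts trivially on the fibre at that point, so it lies in $\ker\chi$. The reflection in the $(-2)$-vector $e_1-f_1$ is such an element, and its determinant is $-1$. Hence $\chi\neq\det$, and so $\chi=1$.

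Thus $s$ descends to $X$. It extends holomorphically to $\oX$ by normality, and it vanishes nowhere because $s^k=t$. By GAGA, $L$ is trivial. So $\Pic(\oX)$ is torsion free, and by part (1) it is a nonzero subgroup of $\QQ\,\ol$.

For our frame we may take $N=1$ in \S\ref{subsec:product}. On $\HH\times\{i\}$ the form $\Omega$ equals $dx\,dy/(4\pi y^2)$, where $\tau=x+iy$. By \eqref{eq:mumford}, applied on a neat cover, $\iota_\be^*\ol$ has degree $1/12$ on $\oY\times\{i\}\cong\PP^1$. Line bundles have integer degree, so $\Pic(\oX)$ is a nonzero subgroup of $12\ZZ\,\ol$. It is therefore infinite cyclic, generated by an integer multiple of $\ol$.
\end{proof}

\end{document}
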